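\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\q}{\mathsf{q}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}^{\mathrm{br}}}
\newcommand{\Eb}{\mathbb{E}^{\mathrm{br}}}
\newcommand{\Xb}{X^{\mathrm{br}}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Ls}{\mathscr{L}}
\newcommand{\Cs}{\mathscr{C}}
\newcommand{\dr}{\mathsf{d}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Loop}{\mathrm{Loop}}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem*{Not}{Notation}

\title{\textbf{SCALING LIMITS OF THE BOUNDARY OF\\ BOLTZMANN MAPS WITH ARBITRARY WEIGHTS}}
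\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the boundary of a Boltzmann planar map conditioned to have a large perimeter, assuming only that the face weights are admissible. Faces of odd degree are allowed. First, we find the order of magnitude of the boundary, and prove that it has a scaling limit if and only if one explicit function of the weights is regularly varying. The limit is then a circle, a stable looptree or the Brownian tree. Second, we describe all the subsequential limits. They form a family of L\'evy looptrees indexed by the probability measures on $[0,\infty]$, which also governs near-critical weights. This extends a theorem of Richier, proves its converse, and covers the cases left open by Kortchemski \& Richier.
\end{abstract}

\section{Introduction}

This paper determines the Gromov--Hausdorff scaling limits of the boundary of a Boltzmann planar map with large perimeter, for every admissible weight sequence.

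\medskip
\noindent\textbf{Model and motivation.} All maps are planar and rooted. The root face of a map $\m$ is regarded as external, and its degree is the \emph{perimeter}. The vertices and edges incident to this face form the \emph{boundary} $\partial\m$, which we equip with its own graph distance. Let $\q=(q_j:j\geq1)$ be nonnegative numbers, with $q_j>0$ for some $j\geq3$. The weight of $\m$ is the product of $q_{\deg(f)}$ over its internal faces $f$. We let $W_n$ be the total weight of maps of perimeter $n$, and $W_n^\bullet$ that of such maps with a marked vertex. The vertex map gives $W_0=W^\bullet_0=1$. The sequence $\q$ is \emph{admissible} if all the $W_n^\bullet$ are finite. It is \emph{bipartite} if $q_j=0$ for all odd $j$. We set $p=2$ in the bipartite case and $p=1$ otherwise. For $n\in p\N$, we let $M_n$ be a map of perimeter $n$ sampled proportionally to its weight.

A bipartite admissible sequence is classically described by an offspring distribution $\mu$, recalled in \eqref{eq:mu}. It is critical if $\mu$ has mean one, and generic critical if $\mu$ also has finite variance. It is non-generic critical with parameter $\alpha\in(1,2)$ if it is critical and $\mu([k,\infty))$ is regularly varying with index $-\alpha$. The last regime goes back to Le Gall \& Miermont \cite{LGM}, and the scaling limit of the corresponding maps was identified in \cite{CMR}.

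Richier \cite[Theorem 1.1]{Ri} proved that in the dense phase $\alpha\in(1,3/2)$, the rescaled boundary $\partial M_n$ converges to the stable looptree $\Ls_\beta$ of Curien \& Kortchemski \cite{CK14}, with $\beta=1/(\alpha-1/2)$. Kortchemski \& Richier \cite{KR20} then obtained the Brownian tree for subcritical weights. They also obtained a circle of random length for generic critical weights and for $\alpha\in(3/2,2)$, but only for maps conditioned on having perimeter \emph{at least} $n$. They left the exact conditioning as an open problem. In \cite{KR19}, they treated one particular sequence with $\alpha=3/2$, again under the weaker conditioning, and predicted a circle for all sequences with this parameter. All these results concern fixed bipartite weights and give sufficient conditions only.

\medskip
\noindent\textbf{Main results.} Let $\q$ be admissible. By \cite[Proposition 2]{Bu}, there are real numbers $c_+>0$ and $c_-\in[-c_+,c_+)$, with $c_-=-c_+$ exactly in the bipartite case, such that
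\begin{equation}\label{eq:pointed}
\W^\bullet(z):=\sum_{n\geq0}W^\bullet_nz^{-n-1}=\frac1{\sqrt{(z-c_+)(z-c_-)}}.
\end{equation}
We define a random variable $D$ with values in $\{2,3,\ldots\}\cup\{\infty\}$ by
\begin{equation}\label{eq:D}
\Pp(D=j):=q_j\sum_{a+b=j-2}c_+^a\,W_b^\bullet,\qquad j\geq2.
\end{equation}
These numbers sum to at most one (Proposition \ref{prop:exact}), and the remaining mass is put at $\infty$. We call $\q$ \emph{critical} if $D<\infty$ a.s. One may think of $D$ as a size-biased face degree: in the bipartite case, $\Pp(D=2j)=j\mu(j)$. With $\W(z):=\sum_{n\geq0}W_nz^{-n-1}$, we set
\[
U(x):=\E\big[\sqrt{D\wedge x}\;\big|\;D\geq3\big],\qquad H(x):=1-\frac{\W(c_+e^{1/x})}{\W(c_+)},\qquad b_n:=\frac1{H(n)}.
\]
We call a random compact metric space \emph{non-trivial} if it is not a.s.\ a point.

\begin{Th}\label{th:main}
Let $\q$ be any admissible weight sequence. Then $b_n$ is of order $n/U(n)$, the sequence $(b_n^{-1}\cdot\partial M_n)$ is tight in the Gromov--Hausdorff sense, and its subsequential limits a.s.\ have positive diameter. Moreover, the following are equivalent.
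\begin{itemize}
\item[(a)] For some numbers $a_n>0$, $a_n^{-1}\cdot\partial M_n$ converges in distribution to a non-trivial limit.
\item[(b)] The function $U$ is regularly varying.
\end{itemize}
In that case, the index of $U$ is $1-1/\beta$ for some $\beta\in[1,2]$, and
\[
\frac1{b_n}\cdot\partial M_n\ \underset{n\to\infty}{\overset{(d)}{\longrightarrow}}\
\begin{cases}
\text{the circle of length one}&\text{if }\beta=1,\\
\text{the stable looptree }\Ls_\beta&\text{if }\beta\in(1,2),\\
\text{a constant multiple of the Brownian tree}&\text{if }\beta=2.
\end{cases}
\]
\end{Th}

Our second result describes what happens without regular variation, and lets the weights depend on $n$. Let $\Cs$ be the set of functions on $\R_+$ of the form
\begin{equation}\label{eq:class}
\Phi(\lambda)=\dr\lambda+\int_0^\infty(1-e^{-\lambda t})\Pi(t)\,\dd t,\qquad \Pi(t)=t^{-3/2}\int_{(0,\infty]}\frac{x}{x+t}\,\vartheta(\dd x),
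\end{equation}
where $\dr\geq0$, $\vartheta$ is a positive measure, and $\Phi(1)=1$. The ratio $x/(x+t)$ is read as $1$ at $x=\infty$. We will see that $\Cs$ is homeomorphic to the set of probability measures on $[0,\infty]$. For $\Phi\in\Cs$, the inverse function $\Phi^{-1}$ is the Laplace exponent of a L\'evy process with no negative jumps. We let $\Ls_\Phi$ be the looptree coded by its excursion of duration one, or the circle of length one if $\Phi(\lambda)=\lambda$. The precise definition is in Section \ref{sec:conv}. The three limits of Theorem \ref{th:main} correspond to $\Phi(\lambda)=\lambda^{1/\beta}$.

Set $r:=-c_-/c_+\in(-1,1]$. A family of admissible sequences is called \emph{regular} if all its members are bipartite, or if $\sup|r|<1$ over the family. A single admissible sequence always forms a regular family. Given a regular family $(\q_n)$, we define $M_n$, $b_n$ and
\[
\Phi_n(\lambda):=H(n/\lambda)/H(n)
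\]
using the weights $\q_n$.

\begin{Th}\label{th:general}
Let $(\q_n)$ be a regular family such that $b_n^2/n\to\infty$, for instance a fixed critical sequence. Then $(\Phi_n)$ is relatively compact for pointwise convergence, and its limit points lie in $\Cs$. Along any subsequence, some rescaling of $\partial M_n$ has a non-trivial limit in distribution if and only if $\Phi_n$ converges to some $\Phi$. In that case,
\[
\frac1{b_n}\cdot\partial M_n\overset{(d)}{\longrightarrow}\Ls_\Phi .
\]
Distinct elements of $\Cs$ give distinct laws, even up to a scale factor. Finally, there is a single critical bipartite sequence for which every $\Ls_\Phi$, $\Phi\in\Cs$, is a subsequential limit.
\end{Th}

\medskip
\noindent\textbf{Applications to bipartite maps.} In the setting of \cite{Ri}, Theorem \ref{th:main} gives the following.

\begin{Cor}\label{cor:bip}
Let $\q$ be admissible and bipartite.
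\begin{itemize}
\item[(i)] For $\beta\in(1,2)$, some rescaling of $\partial M_n$ converges to $\Ls_\beta$ if and only if $\q$ is non-generic critical with parameter $\alpha=1/2+1/\beta$.
\item[(ii)] Some rescaling converges to the Brownian tree if and only if $k\mapsto1-\sum_{j\leq k}j\mu(j)$ is positive and slowly varying.
\item[(iii)] If $\q$ is critical and $\sum_jj^{3/2}\mu(j)<\infty$, then $n^{-1}\cdot\partial M_n$ converges to a circle of deterministic length. This includes generic critical weights and all $\alpha\in(3/2,2)$.
\item[(iv)] If $\q$ is critical and $\mu([k,\infty))=\ell(k)k^{-3/2}$ with $\ell$ slowly varying, then $b_n^{-1}\cdot\partial M_n$ converges to the circle of length one, and $b_n$ is of order $n/\sum_{k\leq n}\ell(k)/k$.
\end{itemize}
\end{Cor}

Theorem \ref{th:general} also gives the crossover from the circle to the Brownian tree for quadrangulations.

\begin{Cor}\label{cor:quad}
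Let $\q_n$ give weight $\mathsf g_n\leq1/12$ to quadrangles and weight zero to other faces. Assume that $\mathsf g_n\to1/12$ and $2n(1-12\mathsf g_n)\to\kappa^2$, with $\kappa\in[0,\infty]$. Then $b_n^{-1}\cdot\partial M_n$ converges to $\Ls_\Phi$, where $\Phi(\lambda)=(\lambda+\kappa\sqrt\lambda)/(1+\kappa)$, read as $\sqrt\lambda$ if $\kappa=\infty$.
\end{Cor}

\medskip
\noindent\textbf{Overview and comments.} As in \cite{CK15,Ri}, the boundary is the looptree of a conditioned Galton--Watson tree. The offspring distribution of this tree counts maps with a simple boundary, and the lack of pointwise estimates on it was the obstacle in \cite{KR19,KR20}. We do not need such estimates. We use only the law of the \emph{total size} of the tree, which is given by $W_n$.

Section \ref{sec:boltz} shows that this law satisfies two-sided polynomial regularity bounds for every admissible $\q$. Section \ref{sec:structure} recalls the tree of components and a theorem of Marzouk \cite{Ma}, which reduces the problem to the convergence of the degree sequence. Section \ref{sec:scaling} proves this convergence, by a local limit theorem in one regime and a local large deviation bound in the other. Section \ref{sec:ident} shows that $\Ls_\Phi$ determines $\Phi$, and completes the proofs. Looptrees coded by general excursions were constructed in \cite{Ma,Kh}, and L\'evy looptrees were studied in \cite{KM}.

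For fixed weights, the classification is complete. For varying weights, Proposition \ref{prop:conv} also proves convergence when $b_n^2/n$ is bounded, with one more parameter in the limit, but we give no converse there. Families that are not regular are not treated.

\begin{Not}
We write $\N=\{1,2,\ldots\}$. The weights always range over a regular family, and we usually drop the index $n$ from $\q_n$. The letters $c,C$ denote positive constants that may change from line to line. These constants, and the relations $\asymp$ and $\sim$, are uniform over the family. We write $\Pp'$ and $\E'$ for conditioning on $\{D\geq3\}$.
\end{Not}

\section{Boltzmann distributions}\label{sec:boltz}

\subsection{The partition functions}

Let $R:=(c_+-c_-)^2/16$. By \eqref{eq:pointed}, $h_m:=c_+^{-m}W_m^\bullet$ is the $m$-th moment of the arcsine law on $[-r,1]$. Let $s_m$ be the $m$-th moment of the semicircle law on $[-r,1]$, and set $s_\infty:=0$. These moments lie in $[0,1]$, and they vanish for $m\notin p\Z$. The Stieltjes transform of the semicircle law gives
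\begin{equation}\label{eq:inverse}
\frac1{\W^\bullet(z)}=z-\frac{c_++c_-}2-2R\sum_{m\geq0}c_+^ms_mz^{-m-1}.
\end{equation}
The two densities are $\pi^{-1}((1-y)(y+r))^{-1/2}$ and $8\pi^{-1}(1+r)^{-2}((1-y)(y+r))^{1/2}$. By Laplace's method, as $m\to\infty$ in $p\N$,
\begin{equation}\label{eq:laplace}
h_m\sim\frac p{\sqrt{\pi(1+r)m}},\qquad s_m-s_{m+p}\sim\frac{3p}2K_rm^{-5/2},\qquad K_r:=\frac{4p}{\sqrt\pi(1+r)^{3/2}}.
\end{equation}
This is uniform over a regular family. Summing the second estimate, we get
\begin{equation}\label{eq:diff}
s_m-s_{m+a}\sim K_r\big(m^{-3/2}-(m+a)^{-3/2}\big),\quad\text{uniformly in }a\in p\N\cup\{\infty\}.
\end{equation}

The next formula is the classical one-cut solution \cite[Section 3.1]{Bu}, written coefficient by coefficient. See also \cite[Lemma 4]{Bu} for the critical case.

\begin{Prop}\label{prop:exact}
The numbers \eqref{eq:D} sum to at most one. Define $A$ by $A=\infty$ on $\{D=\infty\}$, and
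\[
\Pp(A=a\mid D=j)=\frac{h_{j-2-a}}{h_0+\cdots+h_{j-2}},\qquad0\leq a\leq j-2.
\]
Then $c_+^{-m}W_m=R\,\E[s_m-s_{m+A}]$ for every $m\geq0$.
\end{Prop}

\begin{proof}
Removing the root edge of a pointed map gives Tutte's equation (see \cite[Section 3.1]{Bu}):
\[
W_m^\bullet=\sum_{j\geq1}q_jW^\bullet_{m+j-2}+2\sum_{a+b=m-2}W_aW_b^\bullet,\qquad m\geq1.
\]
As an identity of formal series in $1/z$, it reads $2\W\W^\bullet=B_2-\sum_jq_jB_j$, where
\[
B_j(z):=\sum_{m\geq1}W^\bullet_{m+j-2}z^{-m}=z^{j-1}\W^\bullet(z)-\sum_{a+b=j-2}W_b^\bullet z^a .
\]
We multiply by \eqref{eq:inverse} and extract the coefficient of $z^{-m-1}$. This involves finitely many coefficients of each $B_j$, so it commutes with the sum over $j$. We obtain
\[
c_+^{-m}W_m=R\Big(s_m-\sum_{a,b\geq0}q_{a+b+2}\,c_+^aW_b^\bullet\,s_{m+a}\Big).
\]
Only $a\in p\Z$ contributes, and then $s_{m+a}/s_m\to1$ as $m\to\infty$ in $p\N$. Since $W_m\geq0$, Fatou's lemma gives the first claim. The second follows because $\Pp(D=a+b+2,A=a)=q_{a+b+2}c_+^aW_b^\bullet$.
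\end{proof}

In the bipartite case, $\q$ is admissible if and only if $x=1+\sum_j\binom{2j-1}jq_{2j}x^j$ has a positive solution \cite[Proposition 1]{MM}. The smallest solution is then $R=c_+^2/4$, and $W^\bullet_{2k}=\binom{2k}kR^k$. The offspring distribution of \cite{Ri} is
\begin{equation}\label{eq:mu}
\mu(0)=1/R,\qquad\mu(j)=\binom{2j-1}jq_{2j}R^{j-1},\quad j\geq1.
\end{equation}
(Our $q_{2j}$ is called $q_j$ in \cite{Ri}.) The identity $\sum_{i<j}4^{j-1-i}\binom{2i}i=j\binom{2j-1}j$ shows that $\Pp(D=2j)=j\mu(j)$.

\subsection{Regularity estimates}

Let $F:=\sum_mc_+^{-m}W_m$ and $f(m):=c_+^{-m}W_m/F$. We compare $f$ with
\[
g(x):=x^{-3/2}\,\E'\Big[\frac D{D+x}\Big],\qquad x>0 .
\]
The following facts are immediate from the definitions, and we use them constantly:
\begin{equation}\label{eq:mono}
\begin{gathered}
x^{3/2}g(x)\text{ and }U(x)/\sqrt x\text{ are nonincreasing},\qquad x^{5/2}g(x)\text{ and }U(x)\text{ are nondecreasing},\\
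3/4\leq g(1)\leq1=U(1),\qquad x^2g(x)\leq U(x).
\end{gathered}
\end{equation}

\begin{Prop}\label{prop:est}
We have $F\asymp1$, so that $f(0)\geq c$. One can write $f(m)=\E'[f_D(m)]$, where the functions $f_j$ satisfy the following for $m\in p\N$. There is a constant $m_0$ such that
\[
f_j(m)\asymp m^{-3/2}\frac j{j+m}\quad\text{for }m\geq m_0,\qquad\text{and}\qquad f_j(m)\sim K\,m^{-3/2}\frac j{j+m}\quad\text{as }j,m\to\infty,
\]
where $K=K(\q)\asymp1$ and the value $j=\infty$ is allowed. In particular, $f(m)\asymp g(m)$ for $m\geq m_0$.
\end{Prop}

\begin{proof}
Since $A=0$ on $\{D=2\}$, Proposition \ref{prop:exact} at $m=0$ gives $1=R\,\Pp(D\geq3)\,\E'[1-s_A]$. For $j\geq3$ we have $\Pp(A\geq1\mid D=j)\geq1/2$, because $h_{j-2}\leq h_0$. Also $s_a\leq1-c$ for $a\geq1$. Hence $R\,\Pp(D\geq3)\asymp1$. It follows that $c_+^{-m}W_m\leq Cs_m$, and so $F\asymp1$.

Set $f_j(m):=R\,\Pp(D\geq3)F^{-1}\E[s_m-s_{m+A}\mid D=j]$ and $K:=K_rR\,\Pp(D\geq3)/F$. By \eqref{eq:diff}, uniformly in $j$ as $m\to\infty$,
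\[
f_j(m)\sim K\,m^{-3/2}\,\E\big[1-(1+A/m)^{-3/2}\;\big|\;D=j\big].
\]
This settles the case $j=\infty$. By \eqref{eq:laplace}, the law of $A/j$ given $D=j$ converges as $j\to\infty$ to the law with density $\frac12(1-u)^{-1/2}$ on $(0,1)$. Thus $\Pp(A\geq cj\mid D=j)\geq c$ for all finite $j\geq3$. As $A\leq j$, the first estimate follows.

For the second, note that the functions $u\mapsto\frac{1+y}y(1-(1+yu)^{-3/2})$, $y>0$, are uniformly bounded on $[0,1]$ and equicontinuous on each $[\eps,1]$. We take $y=j/m$ and conclude with the identity
\[
\int_0^1\big(1-(1+yu)^{-3/2}\big)\frac{\dd u}{2\sqrt{1-u}}=\frac y{1+y}.\qedhere
\]
\end{proof}

Let $\xi$ be a random variable with law $f$, and let $\zeta:=\xi+1$. Then $H(x)=\E[1-e^{-\zeta/x}]$.

\begin{Lem}\label{lem:moments}
There is a constant $x_0$ such that for $x\geq x_0$,
\[
H(x)\asymp\frac{U(x)}x,\qquad\E[\zeta e^{-\zeta/x}]\asymp U(x),\qquad\E[\xi^2e^{-\xi/x}]\asymp x^3g(x).
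\]
In particular, $b_n\asymp n/U(n)$ and $c\sqrt n\leq b_n\leq Cn$.
\end{Lem}

\begin{proof}
For $x\geq2m_0$, we have $\int_{m_0}^x\frac D{D+t}\frac{\dd t}{\sqrt t}\asymp\sqrt{D\wedge x}$, uniformly in $D\geq3$. Hence $\int_{m_0}^xtg(t)\,\dd t\asymp U(x)$. By \eqref{eq:mono}, $x\int_x^\infty g\leq2x^2g(x)\leq2U(x)$. So $\E[\zeta\wedge x]$ and $\E[\zeta\mathbf 1_{\zeta\leq x}]$ are both of order $U(x)$, which gives the first two estimates.

For the third, the upper bound uses $g(t)\leq(x/t)^{5/2}g(x)$ for $t\leq x$, and $g(t)\leq g(x)$ for $t\geq x$. The lower bound comes from the event $\{\xi\in[x,2x]\}$.
\end{proof}

\subsection{Limits of the Laplace exponents}\label{sec:exponents}

For $x\in(0,\infty]$, define
\[
\varpi(x,t):=\frac{t^{-3/2}}{\sqrt{x\wedge1}}\,\frac x{x+t},\qquad\varphi_x(\lambda):=\int_0^\infty(1-e^{-\lambda t})\varpi(x,t)\,\dd t .
\]
Both extend continuously to $x=0$, with $\varpi(0,t)=0$ and $\varphi_0(\lambda)=\pi\lambda$. The second limit follows from the substitution $t=xu$. For a probability measure $\theta$ on $[0,\infty]$, set
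\[
\Phi^\theta(\lambda):=\int\varphi_x(\lambda)\,\theta(\dd x)\Big/\int\varphi_x(1)\,\theta(\dd x).
\]
In \eqref{eq:class}, $\Phi$ determines $\dr$ and $\Pi$, and $\Pi$ determines $\vartheta$ by Stieltjes inversion. Therefore $\theta\mapsto\Phi^\theta$ is a continuous bijection from a compact space onto $\Cs$, hence a homeomorphism.

If $\Pi=0$, then $\Phi(\lambda)=\lambda$. Otherwise, $\Pi$ is positive and analytic on $(0,\infty)$, the function $t^{3/2}\Pi(t)$ is nonincreasing, and $t^{5/2}\Pi(t)$ is nondecreasing. In both cases $\Phi$ is an increasing bijection of $\R_+$. We will use the probability measures
\[
\theta_n(\dd x):=\frac{\sqrt n}{U(n)}\sqrt{x\wedge1}\ \Pp'(D/n\in\dd x).
\]

\begin{Prop}\label{prop:compact}
Every subsequence of $(\Phi_n)$ has a further subsequence that converges pointwise to an element of $\Cs$. Whenever $\Phi_n\to\Phi$, we have
\begin{equation}\label{eq:local}
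nb_nf(m)\to p\,\Pi(t)\qquad\text{for }m\in p\N\text{ with }m/n\to t>0,
\end{equation}
and, weakly on $\R_+$,
\begin{equation}\label{eq:weak}
b_n\,(t\wedge1)\,\Pp(\zeta/n\in\dd t)\longrightarrow\dr\,\delta_0+(t\wedge1)\Pi(t)\,\dd t.
\end{equation}
\end{Prop}

\begin{proof}
If $m/n\to t>0$, Proposition \ref{prop:est} gives
\[
nb_nf(m)=K\frac{b_nU(n)}n\int\varpi(x,t)\,\theta_n(\dd x)+o(1),
\]
because bounded values of $D$ contribute $O(b_nn^{-3/2})=o(1)$ to each side. The prefactor is of order one. Along a subsequence where it converges together with $\theta_n$, we obtain \eqref{eq:local} with $\Pi$ of the form \eqref{eq:class}.

The measures on the left of \eqref{eq:weak} have bounded mass. By \eqref{eq:mono}, they give mass at most $Ct^{-1/2}$ to $[t,\infty)$ for $t\geq1$. After a further extraction, \eqref{eq:weak} therefore holds for some $\dr\geq0$. Integrating $(1-e^{-\lambda t})/(t\wedge1)$ shows that $\Phi_n$ converges to the function \eqref{eq:class}. The second assertion follows because $\Phi$ determines $(\dr,\Pi)$.
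\end{proof}

\begin{Prop}\label{prop:rv}
Let $\q$ be fixed. Then $\Phi_n$ converges if and only if $U$ is regularly varying. In that case $U$ has index $1-1/\beta$ for some $\beta\in[1,2]$, and $\Phi_n(\lambda)\to\lambda^{1/\beta}$. If $\q$ is critical, then $b_n^2/n\to\infty$. Otherwise, $U$ is regularly varying with index $1/2$, and $b_n^2/n$ has a limit in $(0,\infty)$.
\end{Prop}

\begin{proof}
If $U$ is bounded, then $\q$ is critical, $\E\zeta<\infty$ and $H(x)\sim\E\zeta/x$. Everything then holds with $\beta=1$.

Assume that $U$ is unbounded. We write $H(n/\lambda)=\sum_m\E'[f_D(m)](1-e^{-\lambda(m+1)/n})$. The terms in which $m$ or $D$ is bounded contribute $O(1/n)=o(U(n)/n)$. For the other terms, we use the equivalent of Proposition \ref{prop:est} and compare the sum with an integral. This gives
\begin{equation}\label{eq:H}
H(n/\lambda)\sim\frac Kp\,\frac{U(n)}n\int\varphi_x(\lambda)\,\theta_n(\dd x),\qquad\text{so that}\qquad\Phi_n-\Phi^{\theta_n}\to0 .
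\end{equation}
Thus $\Phi_n$ converges if and only if $\theta_n$ does. On the other hand,
\[
\frac{U(\lambda n)}{U(n)}=\int\sqrt{\frac{x\wedge\lambda}{x\wedge1}}\ \theta_n(\dd x).
\]
The integrands are continuous on $[0,\infty]$. Their integrals determine a probability measure, as one sees by differentiating in $\lambda$. So $\theta_n$ converges if and only if $U(\lambda n)/U(n)$ converges for all $\lambda>0$. Since $U$ is monotone, this means that $U$ is regularly varying \cite[Section 1.10]{BGT}. Its index lies in $[0,1/2]$ by \eqref{eq:mono}. The monotone function $H$ is then regularly varying as well, and Lemma \ref{lem:moments} shows that its index is $-1/\beta$.

Finally, $U(n)/\sqrt n\to\Pp'(D=\infty)$. If this limit is zero, then $b_n^2/n\to\infty$. If it is positive, then $\theta_n\to\delta_\infty$, and \eqref{eq:H} gives the last claim.
\end{proof}

The next construction imitates that of Doeblin's universal laws.

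\begin{Prop}\label{prop:universal}
There is a critical bipartite sequence $\q$ such that every element of $\Cs$ is a limit point of $(\Phi_n)$.
\end{Prop}

\begin{proof}
Every law on $\{4,6,\ldots\}$ is the law of $D$ for some critical bipartite sequence. Indeed, set $\mu(j):=\Pp(D=2j)/j$ for $j\geq1$ and $R:=1/(1-\sum_{j\geq1}\mu(j))$, and define $\q$ by \eqref{eq:mu}. Then $R$ solves $x=1+\sum_j\binom{2j-1}jq_{2j}x^j$. The right-hand side is strictly convex and has derivative one at $R$, so there is no other solution.

Let $(\theta^i)$ be a dense sequence of probability measures on $[0,\infty]$, where $\theta^i$ is supported by finitely many rationals of an interval $[1/k_i,k_i]$. Let $J_i$ have law proportional to $\theta^i(\dd x)/\sqrt{x\wedge1}$. Choose $\eps_i>0$, with sum one, such that $\sum_{l>i}\eps_l\leq\eps_i/(i\sqrt{k_i})$. Then choose increasing even integers $n_i$ such that $n_iJ_i\in\{4,6,\ldots\}$ and $\max_{l<i}\sqrt{k_ln_l}\leq\eps_i\sqrt{n_i/k_i}/i$.

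Let $D$ be distributed as $n_iJ_i$ with probability $\eps_i$. The $i$-th component contributes at least $\eps_i\sqrt{n_i/k_i}$ to $U(n_i)$. All the others together contribute at most $2/i$ times this amount. Hence $U$ is unbounded, and $\theta_{n_i}-\theta^i\to0$ in total variation. We conclude by \eqref{eq:H}.
\end{proof}

\section{Structure of the boundary of Boltzmann maps}\label{sec:structure}

\subsection{The tree of components}

The looptree $\Loop(\mathbf t)$ of a plane tree $\mathbf t$ is defined recursively. If the root has no child, it is a single vertex. If the root has $j\geq1$ children, it is a rooted cycle of length $j$, at whose vertices we glue, in order, the looptrees of the $j$ subtrees. The last one is glued at the root vertex. This is the construction denoted by $\overline{\mathbf{Loop}}$ in \cite{Ri}. The cycle lengths of $\Loop(\mathbf t)$ are the nonzero offspring numbers of $\mathbf t$.

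Let $\widehat W_j$ be the total weight of maps with a simple boundary of length $j$. By convention $\widehat W_0=1$, and the single edge counts as simple of length two. The following lemma is proved in \cite[Corollary 3.7 and Lemma 4.1]{Ri} for the weights considered there, following \cite{CK15}. The argument is general, and we repeat it briefly.

\begin{Lem}\label{lem:tree}
The formula $\nu(j):=\widehat W_j(F/c_+)^j/F$ defines a probability measure on the nonnegative multiples of $p$. The number of edges of a Galton--Watson tree $T$ with offspring distribution $\nu$ has law $f$. As a metric space, $\partial M_n$ has the law of $\Loop(T)$ given that $T$ has $n$ edges.
\end{Lem}

\begin{proof}
Let $\m$ be a map other than the vertex map. Duplicating the edges that have the root face on both sides turns $\partial\m$ into a looptree and does not change distances. The root edge lies on a cycle of this looptree, of some length $j\geq1$, which bounds a map with a simple boundary. The rest of $\m$ consists of $j$ arbitrary maps, attached in the $j$ external corners of this component. This decomposition is a weight-preserving bijection. Hence $F=\sum_j\widehat W_j(F/c_+)^j$, and $\nu$ is a probability measure.

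By iteration, a map of perimeter $n$ corresponds to a plane tree $\mathbf t$ with $n$ edges, in which each vertex $u$ with $k_u$ children carries a map with a simple boundary of length $k_u$. The associated looptree is $\Loop(\mathbf t)$. The maps corresponding to $\mathbf t$ have total weight $\prod_u\widehat W_{k_u}=Fc_+^n\,\Pp(T=\mathbf t)$. The remaining claims follow.
\end{proof}

From now on, $\xi$ and $\zeta$ are the numbers of edges and vertices of $T$. The tree $T$ is a.s.\ finite, so $\nu$ has mean at most one. Also $\nu(0)=f(0)\geq c$.

\subsection{Random looptrees with prescribed degrees}

\begin{Th}[Marzouk {\cite[Theorems 1 and 7.4]{Ma}}]\label{th:marzouk}
Let $k_{n,1}\geq\cdots\geq k_{n,n+1}\geq0$ be integers with sum $n$, and let $T_n$ be uniform among the plane trees with these offspring numbers. Assume that $b_n\to\infty$, that $k_{n,i}/b_n\to\Delta_i$ for every $i$, and that
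\[
\frac1{b_n^2}\sum_ik_{n,i}(k_{n,i}-1)\to\sigma^2+\sum_i\Delta_i^2\in(0,\infty),\qquad\frac1{b_n^2}\#\{i:k_{n,i}\text{ is even}\}\to\gamma .
\]
Then $b_n^{-1}\cdot\Loop(T_n)$ converges in distribution, in the Gromov--Hausdorff sense, to a compact space $\Ls(\sigma,\Delta,\gamma)$ whose law depends only on these parameters.
\end{Th}

In \cite{Ma}, the last limit is written $a\sigma^2$ with $a\geq0$. This is no restriction. Indeed, for every $l$, the number of even $k_{n,i}$ is at most
\[
2\#\{i:k_{n,i}=0\}=2+2\sum_i(k_{n,i}-1)_+\leq2+2\sum_{i\leq l}k_{n,i}+\sum_{i>l}k_{n,i}(k_{n,i}-1),
\]
so that $\gamma\leq\sigma^2$.

The space $\Ls(\sigma,\Delta,\gamma)$ is the looptree coded by the Vervaat transform of the bridge
\begin{equation}\label{eq:ei}
\sigma B_t+\sum_i\Delta_i(\mathbf 1_{V_i\leq t}-t),\qquad t\in[0,1],
\end{equation}
where $B$ is a Brownian bridge and the $V_i$ are independent uniform variables. The parameter $\gamma$ only affects distances along the tree-like part. If $\Delta=0$, the space is a constant multiple of the Brownian tree. If $\sigma=0$ and $\Delta=(1,0,\ldots)$, it is the circle of length one, as the case $k_{n,1}=n$ shows.

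For the converse statements, we need to read $\Delta$ from the metric.

\begin{Lem}\label{lem:lengths}
There is a continuous function $\mathsf L$, defined on a closed set of compact metric spaces, such that $\mathsf L(s\cdot\Ls(\sigma,\Delta,\gamma))=s\Delta$ a.s.\ for all parameters and all $s>0$. In particular, $\Ls(\sigma,\Delta,\gamma)$ a.s.\ has positive diameter.
\end{Lem}

\begin{proof}
View a finite looptree as a metric graph, and let $\mathsf L$ be its sequence of cycle lengths $\ell_1\geq\ell_2\geq\cdots$, completed by zeros. These cycles form a shortest basis of the first homology group. By \cite[Theorem 1.1]{GG}, the one-dimensional intrinsic \v Cech persistence diagram of the graph consists of the points $(0,\ell_i/4)$. By \cite[Theorem 5.2]{CSO}, the bottleneck distance between the diagrams of two compact spaces is at most twice their Gromov--Hausdorff distance.

Hence $\mathsf L$ is Lipschitz for the supremum norm, and it extends to the Gromov--Hausdorff closure of the set of finite metric looptrees. The formula follows by passing to the limit in Theorem \ref{th:marzouk}. A point has no cycle, so the diameter is positive if $\Delta\neq0$. If $\Delta=0$, the space is a Brownian tree.
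\end{proof}

\section{Scaling limits of the boundary}\label{sec:scaling}

In this section we work along a subsequence on which $\Phi_n\to\Phi\in\Cs$. We write $b=b_n$ and $N=n+1$.

Let $L,L_1,L_2,\ldots$ be independent with law $\nu$, and let $S_m:=\sum_{i\leq m}(L_i-1)$. Let $Z_j$ be a sum of $j$ independent copies of $\zeta$. We recall two consequences of the cycle lemma \cite[Section 6.1]{Pi}. First,
\begin{equation}\label{eq:kemp}
\Pp(Z_j=m)=\frac jm\Pp(S_m=-j),\qquad\text{so that}\qquad\Pp(S_N=-1)=Nf(n)\asymp ng(n).
\end{equation}
Second, given $\xi=n$, the multiset of offspring numbers of $T$ is distributed as $\{L_1,\ldots,L_N\}$ under $\Pb:=\Pp(\,\cdot\mid S_N=-1)$. Given this multiset, the tree is uniform.

Set $\phi(\lambda):=-\log\E[e^{-\lambda\zeta}]$ and $\psi(t):=\log\E[e^{-t(L-1)}]$. The branching property gives $\psi(\phi(\lambda))=\lambda$. Since $b\,\phi(\lambda/n)\to\Phi(\lambda)$, inversion yields
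\[
n\psi(\lambda/b)\longrightarrow\Psi(\lambda):=\Phi^{-1}(\lambda),\qquad\lambda\geq0 .
\]
As $\Psi(0+)=0$, the continuity theorem shows that $S_n/b$ converges in distribution. By \cite[Theorem 16.14]{Ka}, in the Skorokhod sense,
\begin{equation}\label{eq:free}
(S_{\lfloor nt\rfloor}/b:t\geq0)\overset{(d)}{\longrightarrow}X,
\end{equation}
where $X$ is a L\'evy process with no negative jumps and $\E[e^{-\lambda X_t}]=e^{t\Psi(\lambda)}$. Let $\sigma^2$ be its Gaussian variance and $\Lambda$ its L\'evy measure. Our goal is the limit under $\Pb$ of the random measure
\[
\Xi_m:=\sum_{i\leq m}x_i^2\,\delta_{x_i},\qquad x_i:=(L_i-1)/b,
\]
at $m=N$. There are two regimes.

\subsection{The branching regime}\label{sec:branching}

\begin{Lem}\label{lem:llt}
Assume that $\Pi\neq0$. For every $t>0$, $X_t$ has a bounded continuous density $\rho_t$, and $\rho_t(0)=t\Pi(t)>0$. If $m/n\to t$, then
\[
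\sup_{k\in-m+p\Z}\Big|\frac bp\Pp(S_m=k)-\rho_t(k/b)\Big|\longrightarrow0 .
\]
\end{Lem}

\begin{proof}
We bound $\widehat\nu(u):=\E[e^{iuL}]$. Let $Y\geq0$ be a variable with $\Pp(Y=0)\geq c$. By the Cauchy--Schwarz inequality, the variance of its law tilted by $e^{-tY}$ is of order $\E[Y^2e^{-tY}]$, uniformly in $t>0$. We apply this to $L$ and to $\xi$, and use Lemma \ref{lem:moments}. For $x\geq x_0$ and $t=\phi(1/x)$, we get
\begin{equation}\label{eq:w}
t\asymp\frac{U(x)}x,\qquad w(t):=\E[L^2e^{-tL}]\asymp\psi''(t)=\frac{-\phi''(1/x)}{\phi'(1/x)^3}\asymp\frac{x^3g(x)}{U(x)^3}.
\end{equation}
By \eqref{eq:mono}, there is a constant $C_1\geq1$ such that $\phi(1/(C_1x))\leq t/2$. Applying \eqref{eq:w} at $C_1x$ gives $w(t/2)\leq Cw(t)$. For a large enough constant $C_2$, we thus have
\[
\E[L^2e^{-tL}\mathbf 1_{L>C_2/t}]\leq e^{-C_2/2}w(t/2)\leq w(t)/2 .
\]
With $u:=t/C_2$, it follows that
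\[
1-|\widehat\nu(u)|^2\geq2\nu(0)\,\E[1-\cos(uL)]\geq cu^2\,\E[L^2\mathbf 1_{L\leq1/u}]\geq ct^2w(t)\geq c\,\frac{xg(x)}{U(x)} .
\]
Now take $x_0\leq x\leq n$. Then $xg(x)\geq ng(n)\sqrt{n/x}$, $U(x)\leq U(n)$ and $bu\leq Cn/x$. Moreover, $n^2g(n)/U(n)\asymp nbf(n)$, which tends to $p\Pi(1)>0$ by \eqref{eq:local}. Hence, for some constant $u_0>0$ and all large $n$,
\begin{equation}\label{eq:char}
|\widehat\nu(u)|^n\leq\exp\big(-c\sqrt{b|u|}\big),\qquad C/b\leq|u|\leq u_0 .
\end{equation}

Next, we claim that $|\widehat\nu(u)|\leq1-c$ for $u_0\leq|u|\leq\pi/p$. The measures $\nu$ have mean at most one, so they are relatively compact in total variation. By Proposition \ref{prop:est}, under any limit point the tree has $m$ edges with positive probability for every large $m\in p\N$. The support of such a limit point therefore generates $p\Z$, and it contains $0$. The claim follows by compactness.

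Since $b\leq Cn$, we may now use \eqref{eq:free}, \eqref{eq:char} and dominated convergence in the inversion formula
\[
\frac bp\Pp(S_m=k)=\frac1{2\pi}\int_{-\pi b/p}^{\pi b/p}e^{-iuk/b}\,\E[e^{iuS_m/b}]\,\dd u .
\]
This gives the existence of $\rho_t$ and the local limit theorem. Taking $k=-1$ and using \eqref{eq:kemp} and \eqref{eq:local}, we find $\rho_t(0)=t\Pi(t)$.
\end{proof}

We can thus define the bridge $\Xb$ of $X$ from $0$ to $0$ with duration one. On $[0,t]$ with $t<1$, its law has density $\rho_{1-t}(-X_t)/\rho_1(0)$ with respect to that of $X$. It has exchangeable increments. By \cite[Theorem 16.21]{Ka}, given its ranked jumps $\Delta=(\Delta_i)$, it has the law of \eqref{eq:ei}. If $\sigma=0$, then $\Lambda$ is infinite because $X_1$ has no atom, and so $\Xb$ has infinitely many jumps. In all cases, $\sigma^2+\sum_i\Delta_i^2>0$ a.s.

\begin{Prop}\label{prop:branching}
If $\Pi\neq0$, then under $\Pb$ the measure $\Xi_N$ converges in distribution to $\sigma^2\delta_0+\sum_i\Delta_i^2\delta_{\Delta_i}$.
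\end{Prop}

\begin{proof}
Let $m/n\to t\in(0,1)$. For exchangeable summands, Skorokhod convergence of the partial sums is equivalent to the joint convergence of $\sum x_i$ and $\sum x_i^2\delta_{x_i}$ \cite[Theorem 16.23]{Ka}. So \eqref{eq:free} shows that under $\Pp$,
\[
(S_m/b,\ \Xi_m)\overset{(d)}{\longrightarrow}\Big(X_t,\ t\sigma^2\delta_0+\sum_{s\leq t}(X_s-X_{s-})^2\delta_{X_s-X_{s-}}\Big).
\]
On the first $m$ steps, $\Pb$ has a density with respect to $\Pp$. By Lemma \ref{lem:llt}, this density is $\rho_{1-t}(-S_m/b)/\rho_1(0)+o(1)$, uniformly. The same convergence therefore holds under $\Pb$, with $\Xb$ in place of $X$.

By exchangeability, $\Xi_N-\Xi_m$ has the law of $\Xi_{N-m}$ under $\Pb$. Its mass converges to the quadratic variation of $\Xb$ on $[0,1-t]$, which tends to zero as $t\to1$. The result follows.
\end{proof}

\subsection{The circle regime}

When $\Pi=0$ we have $X_t=-t$, and the event $\{S_N=-1\}$ is a large deviation. The next lemma replaces the local limit theorem. Its proof is a truncation argument of the kind used for local large deviations, see for instance \cite{CD}.

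\begin{Lem}\label{lem:lld}
Assume that $\Pi=0$, and let $\delta\in(0,1)$. For all large $n$,
\[
\Pp(S_m=-j)\leq C_\delta\,\Pp(S_N=-1)
\]
whenever $n/3\leq m\leq N$, $j\geq1$ and $|j/b-m/n|\geq\delta$.
\end{Lem}

\begin{proof}
Set $y:=jng(n)$. By \eqref{eq:kemp}, it suffices to prove that $\Pp(Z_j=m)\leq C_\delta\,y/n$.

We start with a concentration bound. For $1/n\leq u\leq\pi/p$, we have
\[
1-|\E[e^{iu\xi}]|^2\geq2f(0)\,\E[1-\cos(u\xi)]\geq c\,ng(n)\sqrt{nu}.
\]
For $u$ smaller than a constant, this follows by restricting to $\xi\in[1/u,2/u]$, since $g(1/u)\geq(nu)^{3/2}g(n)$. For larger $u$, it follows from $n^{3/2}g(n)\leq1$ and the fact that $f(k),f(k+p)\geq c$ for a fixed $k$. Fourier inversion then gives, for every $l\geq1$,
\begin{equation}\label{eq:conc}
\sup_k\Pp(Z_l=k)\leq\frac Cn\Big(1+\frac1{(l\,ng(n))^2}\Big).
\end{equation}
This proves the claim when $y\geq1$.

Assume that $y<1$, and set $\eps:=\delta/12$. The event that $Z_j=m$ and some summand exceeds $\eps n$ has probability at most
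\[
j\sup_{k>\eps n}\Pp(\zeta=k)\leq C_\delta\,jg(n)=C_\delta\,y/n .
\]
It remains to consider the event that $Z_j=m$ and all summands are at most $\eps n$. This forces $j\geq2$. Let $\bar\zeta:=\zeta\mathbf 1_{\zeta\leq\eps n}$. By \eqref{eq:weak}, $\E\bar\zeta\sim n/b$. Hence $|j\,\E\bar\zeta-m|\geq\delta n/2$ for large $n$, uniformly in $j$ and $m$.

Split the summands into two groups, each of size at least $j/3$. On our event, the sum of the truncated variables in one of the groups deviates from its mean by at least $\delta n/4=3\eps n$. By Lemma \ref{lem:moments}, the variance of this sum is at most $v:=Cjn^3g(n)=Cyn^2$. Bennett's inequality bounds the probability of the deviation by
\[
2\Big(\frac{ev}{3\eps^2n^2}\Big)^3\leq C_\delta\,y^3 .
\]
Given this group, the sum over the other group must take one prescribed value. By \eqref{eq:conc}, this has probability at most $C/(ny^2)$. The product of the two bounds is $C_\delta\,y/n$, as required.
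\end{proof}

\begin{Prop}\label{prop:circle}
If $\Pi=0$, then under $\Pb$ the measure $\Xi_N$ converges in probability to $\delta_1$.
\end{Prop}

\begin{proof}
Here $S_n/b\to-1$ in probability. By the classical criterion for degenerate convergence of a null array,
\[
n\,\Pp(L\geq b/2)\to0,\qquad n\,\E[L(L-1)\mathbf 1_{L\leq b}]=o(b^2).
\]
Fix $\delta\in(0,1/4)$. We have $\Pb(L_1=j)=\nu(j)\Pp(S_n=-j)/\Pp(S_N=-1)$, and a similar formula holds for the pair $(L_1,L_2)$. Lemma \ref{lem:lld} therefore gives
\begin{align*}
\Eb\Big[\sum_iL_i(L_i-1)\mathbf 1_{L_i\leq(1-\delta)b}\Big]&\leq C_\delta N\,\E[L(L-1)\mathbf 1_{L\leq b}]=o(b^2),\\
\Pb\big(\exists i:L_i\geq(1+\delta)b\big)&\leq C_\delta N\,\Pp(L\geq b/2)\to0,\\
\Pb\big(\exists i\neq i':L_i,L_{i'}\geq3b/4\big)&\leq C\big(N\,\Pp(L\geq b/2)\big)^2\to0 .
\end{align*}
Under $\Pb$, we have $Q:=\sum_i(L_i-1)^2=1+\sum_iL_i(L_i-1)$. So it is enough to prove that $\Pb(Q\leq b^2/100)\to0$. Indeed, with high probability exactly one $L_i$ then exceeds $(1-\delta)b$, it is smaller than $(1+\delta)b$, and the others contribute $o(b^2)$ to $Q$.

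Let $m=\lfloor N/2\rfloor$. On $\{|S_m|\leq b/4,\ S_N=-1\}$, one of the two increments $S_m$ and $S_N-S_m$ is nonnegative, and the other equals $-j$ with $1\leq j\leq b/4+1$. We apply Lemma \ref{lem:lld} to the negative increment and get
\[
\Pb(|S_m|\leq b/4)\leq C\big(\Pp(S_m\geq0)+\Pp(S_{N-m}\geq0)\big)\to0 .
\]
On the other hand, given the multiset $\{L_i\}$, the sum $S_m$ is obtained by sampling without replacement. Its conditional second moment is thus at most $Q+1$. By Chebyshev's inequality, $\Pb(Q\leq b^2/100)\leq2\,\Pb(|S_m|\leq b/4)$ for large $n$. This concludes the proof.
\end{proof}

\subsection{Convergence of the boundary}\label{sec:conv}

By Proposition \ref{prop:universal}, the previous results apply to every $\Phi\in\Cs$. If $\Pi\neq0$, let $(\sigma,\Delta)$ be as in Section \ref{sec:branching}. If $\Pi=0$, let $\sigma=0$ and $\Delta=(1,0,\ldots)$. For $0\leq\gamma\leq\sigma^2$, we define $\Ls_{\Phi,\gamma}$ as the space with conditional law $\Ls(\sigma,\Delta,\gamma)$ given $\Delta$, and we set $\Ls_\Phi:=\Ls_{\Phi,0}$.

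For $\Phi(\lambda)=\lambda^{1/\beta}$ with $\beta\in(1,2)$, we have $\Psi(\lambda)=\lambda^\beta$. The Vervaat transform of $\Xb$ is then the normalized stable excursion, so $\Ls_\Phi$ is the stable looptree $\Ls_\beta$ of \cite{CK14}. For $\beta=2$, $\Ls_{\Phi,\gamma}$ is a constant multiple of the Brownian tree.

\begin{Prop}\label{prop:conv}
Let $(\q_n)$ be a regular family. Along any subsequence on which $\Phi_n\to\Phi$ and $n\nu(2\Z)/b_n^2\to\gamma$, we have
\[
\frac1{b_n}\cdot\partial M_n\overset{(d)}{\longrightarrow}\Ls_{\Phi,\gamma}.
\]
In particular, $(b_n^{-1}\cdot\partial M_n)$ is tight, and its subsequential limits a.s.\ have positive diameter.
\end{Prop}

\begin{proof}
By Propositions \ref{prop:branching} and \ref{prop:circle}, under $\Pb$, the ranked values of $L_i/b$ converge in distribution to $\Delta$. Jointly, $b^{-2}\sum_iL_i(L_i-1)$ converges to $\sigma^2+\sum_i\Delta_i^2$.

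Since $\Pp(S_N=-1)\geq cn^{-3/2}$, Hoeffding's inequality shows that the number of even $L_i$ is $n\nu(2\Z)+o(n)$ in $\Pb$-probability. As $n\leq Cb^2$, this number divided by $b^2$ tends to $\gamma$.

By Skorokhod's representation theorem, we may assume that these convergences hold almost surely. We then apply Theorem \ref{th:marzouk} conditionally on the degrees, and conclude by Lemma \ref{lem:tree}. The last assertion follows from Proposition \ref{prop:compact}, the bound $n\leq Cb^2$ and Lemma \ref{lem:lengths}.
\end{proof}

\section{Identification of the limit}\label{sec:ident}

\subsection{The looptree determines the Laplace exponent}

\begin{Prop}\label{prop:inj}
Let $\Phi,\widetilde\Phi\in\Cs$ and $s>0$. If $\Ls_\Phi$ and $s\cdot\Ls_{\widetilde\Phi}$ have the same law, then $\Phi=\widetilde\Phi$.
\end{Prop}

\begin{proof}
Objects attached to $\widetilde\Phi$ carry a tilde. By Lemma \ref{lem:lengths}, $\Delta$ and $s\widetilde\Delta$ have the same law. When $\Pi\neq0$, the $k$-th factorial moment measure of the jumps of $\Xb$ is
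\begin{equation}\label{eq:mecke}
\mathsf M_k(\dd x_1,\ldots,\dd x_k)=\frac{\rho_1(-x_1-\cdots-x_k)}{\rho_1(0)}\,\Lambda(\dd x_1)\cdots\Lambda(\dd x_k).
\end{equation}
To see this, apply Mecke's formula to $X$ on $[0,t]$, with the weight $\rho_{1-t}(-X_t)/\rho_1(0)$, and let $t\to1$.

\smallskip
\noindent\emph{The two extreme cases.} Suppose that $\Pi\neq0$. If $\sigma=0$, there are infinitely many loops. If $\sigma>0$, then $\rho_1$ is positive everywhere. In that case, either $\Lambda=0$ and there is no loop, or $\mathsf M_2\neq0$. Hence having a.s.\ exactly one loop characterizes $\Phi(\lambda)=\lambda$.

If there is a.s.\ no loop, then $X$ is a Brownian motion with drift. Since $\rho_t(0)=t\Pi(t)$ decays at most polynomially, the drift is zero, and $\Phi(\lambda)=\sqrt\lambda$. We may therefore assume that $\Pi$, $\widetilde\Pi$ and $\mathsf M_1$ are all nonzero. The bridges of $X$ and $s\widetilde X$ then have the same measures $\mathsf M_k$.

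\smallskip
\noindent\emph{The Gaussian coefficient.} We claim that
\begin{equation}\label{eq:tail}
y^{-2}\log\rho_1(-y)\underset{y\to\infty}{\longrightarrow}-\frac1{2\sigma^2}\in[-\infty,0).
\end{equation}
If $\sigma>0$, the lower bound holds because $\rho_1$ is a Gaussian density convolved with a probability measure. For the upper bound, write $X_1$ as a sum of $l\geq2$ increments. If they sum to $-y$, then those other than the largest sum to at most $-(1-1/l)y$. So for every $\lambda>0$,
\[
\rho_1(-y)\leq l\,\|\rho_{1/l}\|_\infty\,\Pp\big(X_{1-1/l}\leq-(1-1/l)y\big)\leq l\,\|\rho_{1/l}\|_\infty\,e^{(1-1/l)(\Psi(\lambda)-\lambda y)}.
\]
Recall that $\Psi(\lambda)/\lambda^2\to\sigma^2/2$. We take $\lambda=y/\sigma_0^2$ with $\sigma_0>\sigma$, and let $y\to\infty$. Letting $\sigma_0\downarrow\sigma$ and $l\to\infty$ then proves \eqref{eq:tail}.

Let $x>0$ be in the support of $\mathsf M_1$, and let $I=[(1-\eps)x,(1+\eps)x]$ with $\eps\in(0,1)$. By \eqref{eq:mecke} and \eqref{eq:tail}, the limit points of $-k^{-2}\log\mathsf M_k(I^k)$ as $k\to\infty$ lie between $(1-\eps)^2x^2/(2\sigma^2)$ and $(1+\eps)^2x^2/(2\sigma^2)$. Thus the measures $\mathsf M_k$ determine $\sigma$, and $\sigma=s\widetilde\sigma$. By the representation \eqref{eq:ei}, the bridges of $X$ and $s\widetilde X$ have the same law.

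\smallskip
\noindent\emph{The function $\Pi$ and the drift.} The density of $s\widetilde X_t$ at $0$ is $t\widetilde\Pi(t)/s$. Set $\chi(t):=s\Pi(t)/\widetilde\Pi(t)$. The one- and two-dimensional marginals of the bridges have continuous densities. Comparing them at the origin gives, for $t,u>0$ with $t+u<1$,
\[
\chi(t)\chi(u)\chi(1-t-u)=\chi(1)=\chi(t+u)\chi(1-t-u).
\]
Hence $\chi(t)=e^{at}$ on $(0,1)$ for some $a\in\R$. By analyticity, this holds on $(0,\infty)$. Since $\chi$ is bounded above and below by powers of $t$ at infinity, $a=0$. Thus $\widetilde\Pi=s\Pi$.

Finally, $\Psi(\lambda)/\lambda\to1/\dr$ as $\lambda\to\infty$. If $\dr>0$, then $X_t+t/\dr$ is a driftless subordinator, and $\Xb$ has total variation $2/\dr$. If $\dr=0$, its total variation is infinite. Therefore $\widetilde\dr=s\dr$, and so $\widetilde\Phi=s\Phi$. Evaluating at $\lambda=1$ gives $s=1$.
\end{proof}

\subsection{Proofs of the main results}

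\begin{proof}[Proof of Theorem \ref{th:general}]
Relative compactness is Proposition \ref{prop:compact}. If $\Phi_n\to\Phi$, then Proposition \ref{prop:conv} applies with $\gamma=0$.

Conversely, assume that $a_n^{-1}\cdot\partial M_n$ converges to a non-trivial space $\Ls$, and let $\Phi$ be a limit point of $(\Phi_n)$. Extract a subsequence on which $\Phi_n\to\Phi$ and $b_n/a_n\to s\in[0,\infty]$. Since $\Ls_\Phi$ a.s.\ has positive finite diameter, we have $s\in(0,\infty)$, and $\Ls$ has the law of $s\cdot\Ls_\Phi$. By Proposition \ref{prop:inj}, $(\Phi_n)$ has only one limit point, so it converges.

The last two assertions follow from Propositions \ref{prop:inj} and \ref{prop:universal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
The first assertions are Lemma \ref{lem:moments} and Proposition \ref{prop:conv}. If $\q$ is critical, the rest follows from Theorem \ref{th:general} and Proposition \ref{prop:rv}. If $\q$ is not critical, Proposition \ref{prop:rv} shows that (b) holds with $\beta=2$ and that $n\nu(2\Z)/b_n^2$ converges. Proposition \ref{prop:conv} then gives convergence to a multiple of the Brownian tree, so (a) holds too.
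\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:bip}]
The limits in Theorem \ref{th:main} are distinct up to scaling, by Proposition \ref{prop:inj}. We have
\[
U(x)=\int_0^x\Pp'(D>y)\frac{\dd y}{2\sqrt y},\qquad\Pp(D>2k)=1-\sum_{j\leq k}j\mu(j).
\]
Let $\beta\in(1,2]$. By Karamata's theorem and the monotone density theorem \cite[Sections 1.5--1.7]{BGT}, $U$ is regularly varying with index $1-1/\beta$ if and only if $\Pp(D>y)$ is regularly varying with index $1/2-1/\beta$. This gives (ii).

For $\alpha>1$, integration by parts and Karamata's theorem show that $\Pp(D>y)$ is regularly varying with index $1-\alpha$ if and only if $\q$ is critical and $\mu([k,\infty))$ is regularly varying with index $-\alpha$. In that case $\Pp(D>2k)\asymp k\mu([k,\infty))$. This gives (i).

In case (iii), $U$ is bounded and $b_n\sim n/\E\zeta$. In case (iv), $U$ is slowly varying by \cite[Proposition 1.5.9a]{BGT}, and $U(n)\asymp\sum_{k\leq n}\ell(k)/k$.
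\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:quad}]
Set $\eps_n:=\sqrt{1-12\mathsf g_n}$. By \eqref{eq:mu}, $D=4$ with probability $1-\eps_n$, and $D=\infty$ otherwise. Hence $U(n)=o(\sqrt n)$, and $b_n^2/n\to\infty$.

Here $s_{2k}=4^{-k}\binom{2k}k/(k+1)$. By Proposition \ref{prop:exact}, $f(2k)$ is proportional to
\[
s_{2k}\Big(\eps_n+\frac{1-\eps_n}{k+2}\Big).
\]
The Catalan generating function gives $\sum_ks_{2k}(1-e^{-\lambda(2k+1)/n})\sim2\sqrt{2\lambda/n}$. Since $s_{2k}/(k+2)=\frac23(s_{2k}-s_{2k+2})$, summation by parts gives $\sum_k(2k+1)s_{2k}/(k+2)=2$. So $H(n/\lambda)$ is asymptotically proportional to $\lambda+\eps_n\sqrt{2n}\,\sqrt\lambda$, with a factor that does not depend on $\lambda$. We conclude by Theorem \ref{th:general}.
\end{proof}

\end{document}
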